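\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\Po}{{\mathtt P}_{\omega}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hh}{\tilde h}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Failure of the creep law for a lattice elastic line\\ in a random potential at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Glauber dynamics of an infinite lattice line with bounded slope, placed in an i.i.d.\ random potential and driven by a small force $f$. The creep law predicts a velocity $v$ with $\ln(1/v)$ of order $f^{-1/4}$, while a competing prediction is that $v=0$. We show that at low temperature neither is correct: $\ln(1/v)$ is of order $1/f$. In terms of the inverse temperature $\beta$, it is of order $\beta/f$ for bounded disorder and $\beta^3/f$ for Gaussian disorder. The velocity is set by rare traps, out of which the rest of the line cannot pull the pinned part. Typical barriers are much lower: for bounded disorder, the line travels any fixed power of $1/f$ within time $\exp(f^{-1/2+o(1)})$.
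\end{abstract}

\section{Introduction and results}

Fix an integer $m\ge1$ and a convex function $W$ on $\{0,\dots,m\}$, and let $\om=(\om(x,y))_{x,y\in\Z}$ be i.i.d.\ real random variables. We write $\om_0$ for $\om(0,0)$. A \textit{line} is a function $h:\Z\to\Z$ whose increments belong to $\{0,\dots,m\}$. Given a force $f>0$, its formal energy is
\begin{equation}\label{Ham}
\HH(h)=\sum_x\Big(W(h(x+1)-h(x))+\om(x,h(x))-fh(x)\Big).
\end{equation}
Let $(h_t)_{t\ge0}$ be the Markov process in which each height $h(x)$ changes by $+1$ and by $-1$ at rate $\varphi(\beta\Delta\HH)$, provided that the result is a line. Here $\Delta\HH$ is the change of energy, $\beta$ is the inverse temperature, and $\varphi(u)$ is either $1\wedge e^{-u}$ or $(1+e^u)^{-1}$. The law of the environment is $\IP$, the law of the process given $\om$ is $\Po$, and $\PP$ is the averaged law. We use two assumptions on the disorder.

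\medskip\noindent
\textbf{Condition E.} For every $\theta>0$, $\IE[e^{\theta|\om_0|}]<\infty$.

\medskip\noindent
\textbf{Condition A.} If $\om_0$ is bounded from below, then $\IP[\om_0=\operatorname{ess\,inf}\om_0]<\frac1{m+1}$.

\medskip
Both hold for Gaussian and for uniform variables. The case $m=1$ is the directed polymer with corner flips. After the shear $h(x)\mapsto h(x)+\kappa x$, the case $m=2\kappa$ is the line with the hard metric constraint $|h(x+1)-h(x)|\le\kappa$; see \cite{Yos} for an early simulation of its dynamics. With quadratic $W$ and Gaussian disorder, (\ref{Ham}) is the energy used in numerical studies of creep \cite{F17}, \cite[Eqs.~16--17]{F21}, and the constraint is still in use \cite{Russo}.

The \textit{creep law} of Ioffe and Vinokur \cite{IV} and Nattermann \cite{Nat} (see also \cite{FGLV,CGL}) states that the velocity of an elastic line in a short-range random potential satisfies
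\begin{equation}\label{creep}
\ln(1/v)\asymp f^{-\mu}\quad\text{as }f\to0,\qquad \mu=\tfrac14.
\end{equation}
The argument is that moving a piece of length $L$ by $L^{2/3}$ costs an energy $L^{1/3}$ and gains $fL^{5/3}$. The two balance at $L=f^{-3/4}$, and the resulting barrier $f^{-1/4}$ is inserted in the Arrhenius formula. The law has been observed for magnetic domain walls \cite{Lem}, and the exponent is regarded as universal \cite{F21}.

This argument assumes that the velocity is set by barriers of typical size. The role of rare barriers was examined by Vinokur, Marchetti and Chen \cite{VMC}. Monthus and Garel \cite{MG} argued that the trapping times have such heavy tails that the velocity is zero at small force, and supported this with simulations of a polymer with a metric constraint. Kolton, Rosso, Giamarchi and Krauth \cite{KRGK} concluded from their computations that typical barriers control the motion. There are rigorous results on ballistic motion of interfaces above a depinning threshold, for instance \cite{DS,BT}, but we know of no rigorous determination of the order of the velocity of (\ref{Ham}) as $f\to0$.

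At low temperature the answer differs from both predictions. Fix a slope $s\in(0,m)$ and put $\ell(x):=\lfloor sx\rfloor$.

\begin{theo}\label{Theo}
Assume Condition E.
\begin{itemize}
\item[(i)] If Condition A holds, there exist $\beta_0\ge1$, $f_0>0$ and $c(\beta)>0$ such that for $\beta\ge\beta_0$, $0<f\le f_0$, $\IP$-almost all $\om$ and every initial line,
\[
\limsup_{t\to\infty}\frac{h_t(0)}t\le e^{-c(\beta)/f},\qquad\Po\text{-a.s.}
\]
\item[(ii)] Let $h_0=\ell$. For every $\beta\ge1$ there exists $C(\beta)<\infty$ such that for $0<f\le1$ and $\IP$-almost all $\om$,
\[
\liminf_{t\to\infty}\frac{h_t(0)}t\ge e^{-C(\beta)/f},\qquad\Po\text{-a.s.}
\]
\end{itemize}
One can take $c(\beta)$ and $C(\beta)$ both proportional to $\beta$ if $\om_0$ is bounded, and both proportional to $\beta^3$ if $\om_0$ is standard Gaussian.
\end{theo}

Thus $\mu=1$ at low temperature. Multiplying $W$, $\om$ and $f$ by a constant shows that (ii) holds at every positive temperature, so that under Condition E there is no phase with zero velocity.

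The second result shows that the failure of (\ref{creep}) is not caused by the typical barriers. Let $\tau_N:=\inf\{t:h_t(0)=N\}$.

\begin{theo}\label{Theo2}
Suppose that $\om_0$ is bounded, that Condition A holds and that $h_0=\ell$. There exist $c,C>0$ such that, for $\beta\ge\beta_0$ and any integers $N=N(f)$ with $f^{-3}\le N\le e^{1/f}$,
\[
\lim_{f\to0}\PP\Big[c\beta\ln N\le\ln\tau_N\le C\beta\sqrt{f^{-1}\ln N}\Big]=1.
\]
\end{theo}

When $N$ is a power of $1/f$, the upper bound is $f^{-1/2+o(1)}$. The line therefore moves at first much faster than its final velocity. The two bounds are of the same order when $\ln N$ is of order $1/f$.

Let us describe the traps. A trap is a convex polygon made of order $n$ favourable sites, whose two ends have the extreme slopes $0$ and $m$. Such polygons occur with density $e^{-Cn}$. When the rest of the line has moved ahead, it is frozen at the extreme slopes and can no longer help the pinned part. As long as $n\le c/f$, the line then needs a time $e^{c\beta n}$ to escape. For large $\beta$ the delay outweighs the rarity, as it does for a sub-ballistic random walk in random environment \cite{KKS}, and the traps with $n$ of order $1/f$ dominate.

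This mechanism needs both the bound on the slope and the low temperature. We do not contradict (\ref{creep}) for the unconstrained harmonic string or at high temperature. Nor do we contradict simulations on samples too small to contain the traps. We also do not prove that $h_t(0)/t$ converges.

Section~\ref{s2} collects notation and three general facts about the dynamics. Section~\ref{s3} contains the estimates on traps and on the motion in finite boxes. The two theorems are proved in Sections~\ref{s4} and~\ref{s5}.

\section{Notations and auxiliary facts}\label{s2}

From now on $\beta\ge1$ and $0<f\le1$. The constants $c,C$ may depend on $m$, $W$, $s$ and the law of $\om_0$, but not on $\beta$ or $f$.

We attach to every $x\in\Z$ two Poisson clocks of rate one, which propose up and down moves. Each ring carries an independent uniform mark, and an admissible move is accepted if the mark is below $\varphi(\beta\Delta\HH)$. All processes are built from these clocks. We also use processes in which some sites are frozen, or in which moves below a given line (a floor) or above a given line (a ceiling) are suppressed.

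\begin{prop}\label{mono}
If two processes are ordered at time $0$ on an interval $I\subset\Z$, they stay ordered on $I$ as long as they are ordered at the endpoints of $I$ (forever if $I=\Z$). This remains true if both have the same frozen sites or the same ceiling, or if the upper one has a floor.
\end{prop}
\textit{Proof.} Let $h\le h'$ and $h(x)=h'(x)$. An up move at $x$ which is admissible for $h$ is admissible for $h'$, and by convexity of $W$ it costs $h'$ no more energy than $h$. So if $h$ accepts it, then so does $h'$. Down moves are symmetric. \qed

A \textit{pinned space} is the set of all paths on an interval $[u,v]$ with increments in $\{0,\dots,m\}$ and given heights at $u$ and $v$. The energy of such a path includes all its edges and its interior sites. The dynamics with frozen endpoints, whose rates we denote by $r(h,h')$, is reversible for the Gibbs measure $\pi\propto e^{-\beta\HH}$. For paths which differ by one move,
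\begin{equation}\label{flux}
\pi(h)r(h,h')\ge\tfrac12\big(\pi(h)\wedge\pi(h')\big).
\end{equation}
The only path which admits no up move has increments $m,\dots,m,j,0,\dots,0$. It is the highest path of the space, and every path is joined to it by up moves. We denote by $\EE$ the Dirichlet form and by $\trel$ the smallest constant such that $\Var_\pi\le\trel\,\EE$. From any starting point, the total variation distance to $\pi$ at time $t$ is at most
\begin{equation}\label{TV}
(\min\pi)^{-1}e^{-t/\trel}.
\end{equation}

We need the censoring inequality of Peres and Winkler \cite{PW}, whose proof in our setting is short.

\begin{prop}\label{censor}
Start the dynamics in a pinned space from a law $\nu$ such that $\nu/\pi$ is a nonincreasing function of the path. Freezing sites according to a deterministic, piecewise constant schedule makes $h_t$ stochastically smaller.
\end{prop}
\textit{Proof.} Let $\rho_u$ be the density of the censored process at time $u$ with respect to $\pi$. It is nonincreasing, by reversibility and Proposition~\ref{mono}. Let $g$ be nondecreasing and $g_u:=P_{t-u}g$, where $P$ is the uncensored semigroup; then $g_u$ is nondecreasing. Summing over the up moves $h\to h'$ at the sites frozen at time $u$, we get
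\[
\frac{d}{du}\pi(\rho_ug_u)=\sum\pi(h)r(h,h')\big(\rho_u(h')-\rho_u(h)\big)\big(g_u(h')-g_u(h)\big)\le0 .
\]
Hence $\pi(\rho_tg)\le\nu(P_tg)$. \qed

The next bound is of a kind that is standard for random walks in random environment, see e.g.\ \cite{FGP}. It holds because, in equilibrium, the mean number of entrances into a set equals the mean number of exits.

\begin{prop}\label{escape}
Consider a finite reversible Markov chain with total jump rates at most $r_0$, started from its reversible law $\pi$. The probability that it visits a set $\mathcal B$ by time $t$ is at most $(1+r_0t)\pi(\mathcal B)$.
\end{prop}

For the lower bounds on $h_t$ we measure heights from $\ell$. We call $\hh:=h-\ell$ the \textit{level} of $h$; it is $m$-Lipschitz. For $z=(x,y)\in\Z^2$, the \textit{box} $B(z,R)$ of radius $R$ is the pinned space on $[x-R,x+R]$ with $\hh(x\pm R)=y$. Put
\[
\sigma:=\tfrac18\min(s,m-s),\qquad Q:=2^{m/\sigma}.
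\]
With $\theta:=10^4\beta$, fix $A=A(\beta)\ge\max\{1,\,2(\max W-\min W),\,2\ln(m+1)\}$ such that
\[
(m+1)^2\,\IE[e^{\theta|\om_0|}]^2\le e^{\theta A/2}.
\]
A box of radius $R$ is \textit{regular} if the sum of $|\om|$ over the interior sites of each of its paths is at most $AR$. By a union bound and Markov's inequality,
\begin{equation}\label{irreg}
\IP[B(z,R)\text{ is not regular}]\le e^{-\theta AR/2}.
\end{equation}
For Gaussian disorder we take $A=C\beta$. For bounded disorder we take $A\ge2\|\om_0\|_\infty$ independent of $\beta$, and then every box is regular.

Finally, the \textit{$R$-boxes} of $B((x_0,y_0),w)$ are the boxes $B((x,y),R)$ with $|x-x_0|\le w-R$ and $|y-y_0|\le mw$. A box is \textit{$R$-tame} if all its $R$-boxes are regular.

\section{Technical lemmas}\label{s3}

Lemmas \ref{L1} and \ref{L2} give the frequency and the holding time of the traps. Lemma~\ref{L3} shows that the force lifts the middle of a regular box of radius at least a large multiple of $1/f$, and Lemma~\ref{L4} iterates this in a tame box. Lemmas \ref{L5} and \ref{L6} deal with the irregular boxes by an induction on scales. Lemma~\ref{L7}, which is only needed for Theorem~\ref{Theo2}, bounds the mixing time of a typical box.

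We begin with the traps. Under Conditions E and A there exist $\alpha\in\mathbb R$ and $\eps,\theta_1>0$ such that
\begin{equation}\label{choice}
q:=\IP[\om_0\le\alpha]>0,\qquad\rho:=(m+1)\,\IE\big[e^{-\theta_1(\om_0-\alpha-2\eps)}\big]<1.
\end{equation}
Indeed, if $\om_0$ is unbounded from below, take $\theta_1=\eps=1$ and $\alpha$ very negative. Otherwise, let $\alpha_*$ be its essential infimum. Since $\IE[e^{-\theta_1(\om_0-\alpha_*)}]\to\IP[\om_0=\alpha_*]$ as $\theta_1\to\infty$, we can take $\theta_1$ large, and then $\alpha-\alpha_*$ and $\eps$ positive and small.

For $n\ge1$ let $L:=2(m+1)n$ and $D:=2mn$. Let $\gamma$ be the convex line with $\gamma(0)=0$ and
\[
\gamma(x+1)-\gamma(x)=\min\big\{m,\max\{0,\lfloor x/(2n)\rfloor\}\big\}.
\]
It has slope $0$ on $(-\infty,2n]$, slope $m$ on $[L-2n,\infty)$, and each intermediate slope on $2n$ consecutive edges. A \textit{bump} of a line $h\ge\gamma$ is the restriction of $h$ to a maximal interval of sites where $h>\gamma$. Because of the extreme slopes, a bump which contains a site $x\le0$ contains $[0,2n]$, and a bump which contains a site $x\ge L$ contains $[L-2n,L]$. Hence a bump with $k<2n$ sites lies in $(0,L)$. Moreover, $h-\gamma\le mk<D$ on it. There are at most $L(m+1)^k$ possible bumps with $k<2n$ sites.

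We say that there is an \textit{$n$-trap at height $y$} if
\begin{itemize}
\item[(a)] $\om(x,y+\gamma(x))\le\alpha$ for all $0<x<L$;
\item[(b)] $\sum_{x\in J}\om(x,y+h(x))\ge(\alpha+2\eps)|J|$ for every possible bump $h|_J$ with $n\le|J|<2n$.
\end{itemize}

\begin{lm}\label{L1}
There exists $n_0$, depending only on $m$ and on an upper bound for $\rho$ smaller than one, such that the following holds for $n\ge n_0$. The events that there is an $n$-trap at height $iD$, $i\in\Z$, are independent, and have a common probability which is at least $q^L/2$.
\end{lm}
\textit{Proof.} The event at height $y$ depends only on the variables $\om(x,y+\gamma(x)+j)$ with $0\le j<D$. This gives the independence. Property (a) uses $j=0$ and has probability $q^{L-1}$. Property (b) uses $j\ge1$, and by Markov's inequality it fails with probability at most $L\sum_{k\ge n}\rho^k$, which is at most $1/2$ for large $n$. \qed

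\begin{lm}\label{L2}
There exists $K_0=K_0(m)$ such that the following holds if $\beta\eps\ge K_0$ and $n\le\eps/(2mf)$. If there is an $n$-trap at height $y$ and $h_0\le\gamma+y$, then
\[
\Po\big[h_t(x)<\gamma(x)+y+D\text{ for all }x\in\Z\text{ and }t\le e^{\beta\eps n/2}\big]\ge1-e^{-n}.
\]
\end{lm}
\textit{Proof.} We may take $y=0$. Let $\mathcal X$ be the finite set of lines $h\ge\gamma$ all of whose bumps have fewer than $2n$ sites. Let $\mathcal B\subset\mathcal X$ consist of those which have a bump with at least $n$ sites, and let $\pi\propto e^{-\beta(\HH(h)-\HH(\gamma))}$ on $\mathcal X$.

The difference $\HH(h)-\HH(\gamma)$ is a sum of contributions of the bumps of $h$. Consider a bump with $k$ sites, $n\le k<2n$. It modifies $k+1\le2n$ consecutive edges, on which $\gamma$ has slopes in $\{j,j+1\}$ for some $j\in\{0,\dots,m-1\}$. The function $W$ lies above the affine function which agrees with it at $j$ and $j+1$, and the increments of $h$ and $\gamma$ have the same sum over these edges. So the elastic contribution is nonnegative. By (a) and (b), the bump contributes at least
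\[
2\eps k-fmk^2\ge\eps k .
\]
Erasing a given bump is an injective map into $\mathcal X$. Therefore, if $K_0$ is large,
\[
\pi(\mathcal B)\le L\sum_{k\ge n}(m+1)^ke^{-\beta\eps k}\le2Le^{-3\beta\eps n/4}.
\]

Now run the dynamics with floor $\gamma$ from $\pi$. By Proposition~\ref{mono} it stays above $h_t$. A move from $\mathcal X\setminus\mathcal B$ creates bumps with at most $2(n-1)+1$ sites, so it leads into $\mathcal X$. Hence, until it hits $\mathcal B$, this process coincides with the reversible chain restricted to $\mathcal X$, whose total jump rates are at most $2L$. By Proposition~\ref{escape}, it hits $\mathcal B$ by time $e^{\beta\eps n/2}$ with probability at most $6L^2e^{-\beta\eps n/4}$, which is at most $e^{-n}$ if $K_0$ is large. All lines of $\mathcal X$ lie strictly below $\gamma+D$, and the lemma follows. \qed

We turn to the forward motion. The constant $K$ below depends only on $m$ and $s$, and we enlarge it finitely many times. For a box $B$ of radius $R$, let $\tmix(B)$ be the time after which the dynamics in $B$ is within $e^{-R}$ of $\pi$ in total variation, from every starting point.

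\begin{lm}\label{L3}
Let $R\ge KA/f$ and let $B=B((x,y),R)$ be regular. Then $\tmix(B)\le e^{7\beta AR}$. Moreover, the expectation of
\[
2^{(y-\hh(x))/(\sigma R)}
\]
is at most $1/8$, both under $\pi$ and for the dynamics in $B$ at any time $t\ge\tmix(B)$.
\end{lm}
\textit{Proof.} The box has at most $e^{AR}$ paths. Apart from the force term, the energies of two of them differ by at most $3AR$. In particular $\pi(h)\le e^{3\beta AR}\pi(h')$ whenever $h\le h'$. Let $h^*$ be the highest path, and join each $h$ to $h^*$ by at most $e^{AR}$ up moves. By the Cauchy--Schwarz inequality and (\ref{flux}),
\[
\Var_\pi(g)\le\sum_h\pi(h)\big(g(h)-g(h^*)\big)^2\le2e^{2AR+3\beta AR}\,\EE(g).
\]
So $\trel\le e^{6\beta AR}$. Also,
\begin{equation}\label{pimin}
\ln(1/\min\pi)\le4\beta AR+2\beta fmR^2,
\end{equation}
and the bound on $\tmix$ follows from (\ref{TV}), since $R\ge K$ is large.

The path $h^*$ has level at least $y+8\sigma R-1$ at $x$. If $\hh(x)<y+4\sigma R$, then $h^*(x)-h(x)\ge3\sigma R$. Since $h^*-h$ is $m$-Lipschitz and vanishes at the endpoints, its sum is then at least $(3\sigma R)^2/(2m)$. Thus
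\[
\pi\big[\hh(x)<y+4\sigma R\big]\le\exp\big(4\beta AR-4\beta f\sigma^2R^2/m\big)\le e^{-R}
\]
for large $K$. We always have $\hh(x)\ge y-mR$. So both expectations are at most $\frac1{16}+2e^{-R}Q\le\frac18$. \qed

The next lemma uses exponential weights on the heights, as Greenberg, Pascoe and Randall \cite{GPR} did for biased dynamics without disorder.

\begin{lm}\label{L4}
Let $R\ge KA/f$. Let $B((x_0,y_0),w)$ be $R$-tame, and suppose that its $R$-boxes have mixing times at most $T$. Start the dynamics in it from a path $h_0$ with $\hh_0\ge\psi$, where $\psi$ is a real $\sigma$-Lipschitz function. Then for every integer $i\ge0$, $t\ge iT$, $|x-x_0|\le w-iR$ and $d\ge0$,
\begin{equation}\label{rise}
\Po\big[\hh_t(x)\le\psi(x)+\sigma iR-d\big]\le4Q^2\,2^{-d/(\sigma R)}.
\end{equation}
Moreover, for $t\ge0$, $|x-x_0|\le w$ and $d\ge1$,
\begin{equation}\label{stay}
\Po\Big[\min_{u\le t}\hh_u(x)<\psi(x)-d\Big]\le8Q^2\,t\,2^{-d/(\sigma R)}.
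\end{equation}
\end{lm}
\textit{Proof.} Put $Y(x):=2^{(\psi(x)-\hh(x))/(\sigma R)}$ and $\nu:=\pi[\,\cdot\mid h\le h_0]$. For a site $x$ with $|x-x_0|\le w-R$, write $j:=\hh(x-R)\wedge\hh(x+R)$ and $B_x:=B((x,j),R)$. This is one of the $R$-boxes. Since $\psi$ is $\sigma$-Lipschitz,
\begin{equation}\label{contract}
\tfrac18\,2^{(\psi(x)-j)/(\sigma R)}\le\tfrac14\big(Y(x-R)+Y(x+R)\big).
\end{equation}

We first show that $U:=\max_x\nu(Y(x))\le4Q^2$. If $x$ is within $R$ of an endpoint, then $Y(x)\le2Q$. Otherwise, condition on the heights outside $(x-R,x+R)$. If $j+mR>\psi(x)-\sigma R$, then $Y(x)\le2Q^2$. In the opposite case, all paths of $B_x$ lie below $h_0$. By Proposition~\ref{mono} with the ceiling $h_0$, the conditional law then dominates the Gibbs measure of $B_x$. By Lemma~\ref{L3}, the conditional expectation of $Y(x)$ is at most the left-hand side of (\ref{contract}). Altogether $U\le\frac12U+2Q^2$, which proves the claim.

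Now fix $x$ and $i$ as in the statement. Start from $\nu$ and censor the dynamics in $i$ stages of length $T$. In stage $p$, only the sites in the open intervals of radius $R$ with centres
\[
x-(i-p)R,\quad x-(i-p-2)R,\quad\dots,\quad x+(i-p)R
\]
may move. After time $iT$ all sites are frozen. During a stage, the process in the interval with centre $x'$ dominates the dynamics in $B_{x'}$ started from $h\wedge(\ell+j)$. By Lemma~\ref{L3} and (\ref{contract}), the mean of $Y(x')$ at the end of the stage is at most the mean of $\frac14(Y(x'-R)+Y(x'+R))$ at its beginning. The endpoints in stage $p\ge2$ are the centres in stage $p-1$. So the mean of $Y(x)$ at time $t$ is at most $4Q^22^{-i}$.

The density $\nu/\pi$ is nonincreasing, $\nu$ is carried by paths below $h_0$, and $Y(x)$ is a decreasing function of the path. By Propositions \ref{censor} and \ref{mono}, the same bound holds for the uncensored process started from $h_0$. Markov's inequality gives (\ref{rise}).

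The event in (\ref{stay}) requires a ring of the down clock at $x$ at a time when $\hh(x)<\psi(x)-d+1$. By (\ref{rise}) with $i=0$, the mean number of such rings is at most the right-hand side of (\ref{stay}). \qed

For unbounded disorder, Lemma~\ref{L4} applies in a window of size $H$ only with $R$ of order $\ln H$, which loses a small power of $H$ in the velocity. We remove this loss by an induction on scales; see \cite{BT} for such a scheme for depinned interfaces. Let
\[
H_0:=\big\lceil\exp(84K\beta A^2/f)\big\rceil,\qquad H_{k+1}:=H_k^3,\qquad R_k:=\Big\lfloor\frac{\ln H_k}{42\beta A}\Big\rfloor,
\]
\[
t_0:=H_0^{7/6},\qquad t_{k+1}:=H_k^2t_k+40mH_k^{5/2}.
\]
Since $H_0\ge e^K$, we may use for $H\ge H_0$ any inequality which holds when $H$ is large in terms of $m$ and $s$. We have $R_k\ge KA/f$, and by Lemma~\ref{L3} a regular box of radius $R_k$ has mixing time at most $H_k^{1/6}$. Dividing the recursion for $t_k$ by $H_{k+1}$ gives
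\begin{equation}\label{tk}
H_k\le t_k\le2H_0^{1/6}H_k\le H_k^{3/2}.
\end{equation}

For $z=(x_0,y_0)$ put $B_k(z):=B((x_0,y_0-H_k),H_k^2)$, and call this box \textit{tame} if it is $R_k$-tame. It has at most $H_k^5$ $R_k$-boxes, and $R_k\ge\ln H_k/(84\beta A)$. So (\ref{irreg}) gives
\begin{equation}\label{tame}
\IP[B_k(z)\text{ is not tame}]\le H_k^{5-59}\le\tfrac12H_k^{-50}.
\end{equation}
The \textit{flat path} of $B_k(z)$ is the minimum of $\ell+y_0$ and the highest path. Its level is at least $y_0-H_k$ everywhere, and equals $y_0$ for $|x-x_0|\le\frac34H_k^2$. In particular its level is at least $\psi_{y_0,H_k^2/2}$, where
\[
\psi_{y,a}(x):=y-\sigma\,(|x-x_0|-a)_+ .
\]
We say that $z$ is \textit{$k$-fast} if the dynamics in $B_k(z)$, started from the flat path, satisfies
\[
\Po\big[\hh_t(x_0)<y_0+H_k\big]\le H_k^{-50}\qquad\text{for all }t\ge t_k.
\]

\begin{lm}\label{L5}
Let $H=H_k$ and $k'\in\{k+1,k+2\}$, and suppose that $B_{k'}(z)$ is tame, where $z=(x_0,y_0)$. Start the dynamics in this box from a path with $\hh_0\ge\psi_{y,a}$, where $y\in\Z$ and $2H^2\le a\le H_{k'}^2/2$. Let $G_t:=\{\hh_t\ge\psi_{y+H,a-2H^2}\}$.
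\begin{itemize}
\item[(i)] If $k'=k+1$ and $t\ge H^{3/2}$, then $\Po[G_t^c]\le e^{-\sqrt H}$.
\item[(ii)] If $t_k\le t\le H^2$ and all points $(x,y)$ with $|x-x_0|\le a$ are $k$-fast, then $\Po[G_t^c]\le3aH^{-50}$.
\end{itemize}
\end{lm}
\textit{Proof.} Since $\sigma H^2\ge2H$, we have $\psi_{y+H,a-2H^2}(x)\le\psi_{y,a}(x)-H$ for $|x-x_0|>a-H^2$. So $G_t$ holds as soon as
\begin{equation}\label{two}
\hh_t\ge\psi_{y,a}-H\ \text{ everywhere},\qquad\hh_t(x)\ge y+H\ \text{ for }|x-x_0|\le a-H^2.
\end{equation}
The box has at most $3H^{18}$ sites, and $R_{k'}\le\ln H$.

For (i), apply (\ref{rise}) with $d=H$ and $T=H^{1/2}$, first with $i=0$ and then with $i=\lceil2H/(\sigma R_{k'})\rceil\le H$. A union bound over the sites shows that (\ref{two}) fails with probability at most $e^{-\sqrt H}$.

For (ii), by (\ref{stay}) the first part of (\ref{two}) holds at all times up to $H^2$, except with probability $e^{-\sqrt H}$. Suppose that it does, and let $|x-x_0|\le a-H^2$. Then the levels at $x\pm H^2$ never fall below $y-H$. By Proposition~\ref{mono}, the process stays above the dynamics in $B_k((x,y))$ started from the flat path. Since $(x,y)$ is $k$-fast, a union bound over $x$ completes the proof. \qed

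We now define good points. A point $z=(x_0,y_0)$ is \textit{$0$-good} if $B_0(z)$ is tame. It is \textit{$(k+1)$-good} if $B_{k+1}(z)$ is tame and the set
\[
\{(x,y):|x-x_0|\le H_{k+1}^2,\ y_0\le y\le y_0+H_{k+1}\}
\]
does not contain four points which are not $k$-good and whose second coordinates differ pairwise by more than $6mH_k^2$.

\begin{lm}\label{L6}
Every point is $k$-good with probability at least $1-H_k^{-50}$, and every $k$-good point is $k$-fast.
\end{lm}
\textit{Proof.} By induction, whether $(x_0,y_0)$ is $k$-good depends only on the variables $\om(x,\ell(x)+y)$ with $|y-y_0|\le3mH_k^2$. So the four events in the definition are independent. The first statement holds for $k=0$ by (\ref{tame}). If it holds for $k$, and $H=H_k$, then a point fails to be $(k+1)$-good with probability at most
\[
\tfrac12H^{-150}+(H^{10}H^{-50})^4\le H^{-150}=H_{k+1}^{-50}.
\]

For $k=0$, the second statement follows from (\ref{rise}) with $\psi=\psi_{y_0,H_0^2/2}$, $d=H_0$, $T=H_0^{1/6}$ and $i=\lceil2H_0/(\sigma R_0)\rceil\le H_0$. Assume it for $k$. Let $z=(x_0,y_0)$ be $(k+1)$-good, and run the dynamics in $B_{k+1}(z)$ from the flat path. For $0\le i\le H^2$ put
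\[
\psi_i:=\psi_{y_0+iH,\;H^6/2-2iH^2}.
\]
We define stopping times, beginning with $S_0:=0$. If $\hh\ge\psi_{i+1}$ at time $S_i+t_k$, let $S_{i+1}:=S_i+t_k$. Otherwise call step $i$ \textit{slow} and let $S_{i+1}:=S_i+H^{3/2}$. We perform the steps $0\le i\le H^2-2$, and stop with a \textit{failure} if $\hh_{S_{i+1}}\ge\psi_{i+1}$ does not hold. By Lemma~\ref{L5}(i), applied at time $S_i$, each step ends in a failure with conditional probability at most $e^{-\sqrt H}$.

Call step $i$ \textit{clean} if all points $(x,y_0+iH)$ with $|x-x_0|\le H^6$ are $k$-good. The levels $y_0+iH$ of the other steps are covered by three intervals of length $12mH^2$, so there are at most $39mH$ such steps. By Lemma~\ref{L5}(ii) and the induction hypothesis, a clean step is slow with conditional probability at most $2H^{-44}$. Hence the probability of four or more slow clean steps is at most $(2H^{-42})^4$.

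If there is no failure and at most three clean steps are slow, then
\[
S_{H^2-1}\le H^2t_k+(39mH+3)H^{3/2}\le t_{k+1}-H^{3/2}.
\]
Given $t\ge t_{k+1}$, we apply Lemma~\ref{L5}(i) once more, between the times $S_{H^2-1}$ and $t$. This gives
\[
\Po\big[\hh_t(x_0)<y_0+H^3\big]\le16H^{-168}+H^2e^{-\sqrt H}\le H^{-150}.
\]
Thus $z$ is $(k+1)$-fast. \qed

For the last lemma, let $Z(u,y;v,y')$ be the partition function $\sum_he^{-\beta\HH(h)}$ of the nonempty pinned space with $h(u)=y$ and $h(v)=y'$. We call this space \textit{$\kappa$-typical} if
\[
|\ln Z-\IE\ln Z|\le\beta\kappa\sqrt{v-u}.
\]
The proof halves the interval repeatedly, as in the barrier estimates of Mikheev, Drossel and Kardar \cite{MDK}, and decomposes the variance as in \cite{JSTV}.

\begin{lm}\label{L7}
Suppose that $\om_0$ is bounded, $\kappa\ge1$ and $R=\lceil KA/f\rceil$. Let $B$ be a box of radius $R$ such that any two points on a common path of $B$ define a $\kappa$-typical space. Then $\tmix(B)\le\exp(C\beta\kappa\sqrt R)$.
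\end{lm}
\textit{Proof.} Put $F_n(d):=\IE\ln Z(0,0;n,d)$ for $n\le2R$ and $0\le d\le mn$. Then
\[
\IE\ln Z(u,y;u+n,y+d)=F_n(d)+\beta f(n-1)y .
\]
By convexity of $W$, all $2\times2$ minors of the matrix $e^{-\beta W(y'-y)}\mathbf 1\{0\le y'-y\le m\}$ are nonnegative. By the Cauchy--Binet formula, so are those of $Z(u,\cdot\,;v,\cdot)$. Taking logarithms and expectations in the inequality for adjacent rows and columns, we see that $F_n$ is concave.

Summing over the position of the only step, we have
\[
\frac{Z(0,0;n,1)}{Z(0,0;n,0)}=\sum_{i=0}^{n-1}\exp\Big\{-\beta\Big(W(1)-W(0)+\sum_{x=i+1}^{n-1}\big(\om(x,1)-\om(x,0)-f\big)\Big)\Big\}.
\]
Doob's inequality and $fn\le C$ give $F_n(1)-F_n(0)\le C\beta\sqrt n$. In the same way, $F_n(mn-1)-F_n(mn)\le C\beta\sqrt n$. By concavity,
\begin{equation}\label{grad}
|F_n(d+1)-F_n(d)|\le C\beta\sqrt n\qquad(0\le d<mn).
\end{equation}

Consider the pinned space defined by two points of a path of $B$, on an interval $[u,u+n]$ with $n\ge2$. Let $x:=u+\lfloor n/2\rfloor$, and let $p$ be the law of $h(x)$ under $\pi$. Its support $I$ is an interval with at most $mn+1$ points. Write $\Gamma:=\exp(C\beta\kappa\sqrt n)$ with $C$ large. By typicality, $\ln p$ is within $C\beta\kappa\sqrt n$ of a concave function. So $p$ has no deep valley:
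\begin{equation}\label{valley}
p(y_1)\wedge p(y_2)\le\Gamma p(y)\qquad\text{for }y_1\le y\le y_2\text{ in }I.
\end{equation}

For $y,y+1\in I$, let $V_y$ be the set of paths with $h(x)=y$ which admit an up move at $x$. This means that the increment to the left of $x$ is smaller than $m$ and the one to its right is positive. Given $h(x)=y$, these two increments are independent. Each requirement has positive probability, because $y+1\in I$ and the increments of each half can be permuted. By (\ref{grad}) and typicality, the probabilities of any two possible values of either increment have ratio at most $\exp(C\beta\kappa\sqrt n)$. Hence
\begin{equation}\label{door}
p(y)\le\Gamma\,\pi(V_y).
\end{equation}

Let $t'$ be the largest relaxation time of the two halves over all $y\in I$. For a function $g$, let $\bar g(y)$ and $\Var_y(g)$ be its mean and variance given $h(x)=y$. The two halves evolve independently when $x$ is frozen, so
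\begin{equation}\label{halves}
\sum_yp(y)\Var_y(g)\le t'\,\EE(g).
\end{equation}
For $h\in V_y$, let $h'$ be the result of the up move at $x$, and write
\[
\bar g(y+1)-\bar g(y)=\big(\bar g(y+1)-g(h')\big)+\big(g(h')-g(h)\big)+\big(g(h)-\bar g(y)\big).
\]
We square this identity and sum it with the weights $\pi(h)$. One move changes the energy by at most $C$, so (\ref{halves}) gives
\[
\sum_y\pi(V_y)\big(\bar g(y+1)-\bar g(y)\big)^2\le e^{C\beta}(1+t')\,\EE(g).
\]
On the other hand, by the Cauchy--Schwarz inequality, (\ref{valley}) and (\ref{door}),
\[
\Var_p(\bar g)=\sum_{y_1<y_2}p(y_1)p(y_2)\big(\bar g(y_2)-\bar g(y_1)\big)^2\le|I|^3\Gamma^2\sum_y\pi(V_y)\big(\bar g(y+1)-\bar g(y)\big)^2.
\]
Since $\Var_\pi(g)$ is the sum of $\Var_p(\bar g)$ and the left-hand side of (\ref{halves}), we obtain
\[
1+\trel\le e^{C\beta\kappa\sqrt n}(1+t').
\]
The halves have length at most $2n/3$, and $\trel=0$ for length one. Summing a geometric series, we find that $B$ has relaxation time at most $\exp(C\beta\kappa\sqrt R)$. We conclude by (\ref{TV}) and (\ref{pimin}). \qed

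\section{Proof of Theorem~\ref{Theo}}\label{s4}

We start with (i). Enlarging $K_0=K_0(m)$ if necessary, assume that
\begin{equation}\label{cold}
\beta\eps\ge K_0\big(1+\ln(1/q)\big),\qquad n_0\le n\le\frac{\eps}{2mf}.
\end{equation}
Let $M_t:=\max_x(h_t(x)-\gamma(x))$. The function $h_t-\gamma$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[L,\infty)$. So the maximum is attained in $[0,L]$, and $M_t$ moves by unit steps. Clearly $h_t(0)\le M_t$.

Let $T_y:=\inf\{t:M_t\ge y\}$. If $y\ge M_0$ and $T_y<\infty$, then $h_{T_y}\le\gamma+y$. If there is also an $n$-trap at height $y$, then by Lemma~\ref{L2} and the strong Markov property,
\begin{equation}\label{delay}
\Po\big[T_{y+D}-T_y\ge e^{\beta\eps n/2}\,\big|\,\mathcal F_{T_y}\big]\ge1-e^{-n}\ge\tfrac12 .
\end{equation}
By Lemma~\ref{L1}, for $\IP$-almost all $\om$ the integers $i\ge0$ with a trap at height $iD$ have density at least $q^L/2$. If some $T_y$ is infinite, then $h_t(0)$ is bounded from above and there is nothing to prove. Otherwise, the law of large numbers for bounded martingale differences, applied to the indicators of the events in (\ref{delay}), gives
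\[
\liminf_{i\to\infty}\frac{T_{iD}}{i}\ge\tfrac14q^Le^{\beta\eps n/2},\qquad\Po\text{-a.s.}
\]
Consequently, by (\ref{cold}),
\[
\limsup_{t\to\infty}\frac{h_t(0)}t\le8mn\,q^{-2(m+1)n}e^{-\beta\eps n/2}\le e^{-\beta\eps n/4}.
\]
For $f\le\eps/(2mn_0)$ we may take $n=\lfloor\eps/(2mf)\rfloor\ge\eps/(4mf)$. This proves (i) with
\[
c(\beta)=\frac{\beta\eps^2}{16m}.
\]

For Gaussian disorder we let the parameters in (\ref{choice}) depend on $\beta$. Take $\theta_1=1$, $\eps=c_1\beta$ and $\alpha=-3\eps$. For large $\beta$ we have $\rho=(m+1)e^{1/2-\eps}\le\frac12$ and $1+\ln(1/q)\le5\eps^2$. So $n_0$ does not depend on $\beta$, and the first part of (\ref{cold}) holds with $c_1=1/(5K_0)$. Then $c(\beta)$ is proportional to $\beta^3$.

\medskip
We now prove (ii). Let $t\ge H_0^3$ be an integer, and choose $k$ such that $H=H_k$ satisfies $H^3\le t<H^9$. Put $n:=\lfloor t/t_k\rfloor$ and $a:=2nH^2$. By (\ref{tk}),
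\[
t_k\le t/n\le2t_k\le H^2,\qquad\frac t{4H_0^{1/6}}\le nH\le t,\qquad 3an\le6t^2.
\]
By (\ref{tame}) and Lemma~\ref{L6}, outside an event of $\IP$-probability at most $7t^2H^{-50}$, the box $B_{k+2}((0,0))$ is tame and all points $(x,iH)$ with $|x|\le a$ and $0\le i<n$ are $k$-fast.

In such an environment, run the dynamics in $B_{k+2}((0,0))$ from the flat path, whose level is at least $\psi_{0,a}$. Apply Lemma~\ref{L5}(ii) on $n$ consecutive time intervals of length $t/n$. At time $t$ the level is at least $\psi_{nH,0}$, except with probability $3anH^{-50}\le6t^2H^{-50}$.

The flat path of this box agrees with $\ell$ on $[-t^2/2,t^2/2]$. A disagreement with the infinite line can reach the origin only through successive clock rings at neighbouring sites. The probability that this happens by time $t$ is at most twice the probability that a Poisson variable with mean $2t$ is at least $t^2/2$, and hence at most $e^{-t}$. Since $H^{-50}\le t^{-5}$, the infinite line satisfies
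\[
\PP\Big[h_t(0)<\frac t{4H_0^{1/6}}\Big]\le13t^{-3}+e^{-t}.
\]
We apply the Borel--Cantelli lemma along the integers. The number of rings at the origin during $[t,t+1]$ is almost surely $o(t)$, so
\[
\liminf_{t\to\infty}\frac{h_t(0)}t\ge\frac1{4H_0^{1/6}}\ge\exp(-85K\beta A^2/f),\qquad\PP\text{-a.s.}
\]
This is (ii) with $C(\beta)=85K\beta A^2$. Since $A$ does not depend on $\beta$ for bounded disorder, and $A=C\beta$ for Gaussian disorder, the last statement of the theorem follows as well. \qed

\section{Proof of Theorem~\ref{Theo2}}\label{s5}

For the lower bound, let $n:=\lfloor c_2\ln N\rfloor$. Since $\ln N\le1/f$, we can choose $c_2>0$ so small that $n\le\eps/(2mf)$ and $q^L\ge N^{-1/2}$. We have $M_0\le mL$, and for small $f$ the interval $[mL,N-D]$ contains at least $N/(2D)$ multiples of $D$. By Lemma~\ref{L1}, there is an $n$-trap at one of these heights, except with probability $\exp(-\sqrt N/(4D))$. In that case, (\ref{delay}) shows that $\tau_N\ge T_N\ge e^{\beta\eps n/2}$ with probability at least $1-e^{-n}$. Both error terms vanish as $f\to0$.

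For the upper bound, let
\[
R:=\lceil KA/f\rceil,\qquad i:=\lceil3N/(\sigma R)\rceil,\qquad w:=iR,\qquad B:=B((0,-N),w).
\]
Recall that every box is regular. Changing one column of $\om$ changes the logarithm of any partition function by at most $C\beta$. By the bounded differences inequality \cite{McD}, a given pinned space fails to be $\kappa$-typical with probability at most $2e^{-c\kappa^2}$. The $R$-boxes of $B$ involve at most $CN^2R^2\le CN^3$ pinned spaces. Take $\kappa=C\sqrt{\ln N}$ with $C$ large. By Lemma~\ref{L7}, with probability tending to one all these boxes have mixing time at most
\[
T:=\exp\big(C\beta\sqrt{f^{-1}\ln N}\big).
\]
Let $t:=iT$. Since $\ln i\le\ln N\le\sqrt{f^{-1}\ln N}$, we have $\ln t\le C\beta\sqrt{f^{-1}\ln N}\le C\beta/f$. Start the dynamics in $B$ from $\ell-N$. By (\ref{rise}) with $\psi\equiv-N$ and $d=N$, its height at the origin exceeds $N$ at time $t$, except with probability $4Q^22^{-N/(\sigma R)}$.

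It remains to compare this process with the infinite line. Apply (\ref{stay}) in $B((0,0),w')$, started from $\ell$, with $\psi\equiv0$ and $d=N$, and let $w'\to\infty$. We see that the levels of the infinite line at $\pm w$ are at least $-N$ up to time $t$, except with probability $16Q^2t\,2^{-N/(\sigma R)}$. This tends to zero, because $N/R\ge cf^{-2}$. By Proposition~\ref{mono}, the infinite line then stays above the dynamics in $B$ up to time $t$. Hence $\tau_N\le t$ with probability tending to one. \qed

\end{document}
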